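\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathptmx}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThm}{Theorem 1}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}^{\mathrm{ma}+}}
\newcommand{\Um}{U^{\mathrm{ma}+}}
\newcommand{\ad}{\operatorname{ad}}

\title[Generating pro-$p$ Kac-Moody groups by descent]{Generating pro-$p$ Sylow subgroups of Kac-Moody groups by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capdeboscq and R\'emy showed that the pro-$p$ Sylow subgroups of complete Kac-Moody groups over $\F_q$ are topologically generated by the simple root groups when $p$ is large with respect to the generalized Cartan matrix, and they computed the Frattini quotients. We give a short proof under the same hypothesis. It starts from the definition of the groups and uses neither twisted exponentials nor the Kac-Moody Lie algebra in characteristic $p$: generation is immediate over $\overline{\F}_q$, and it descends to $\F_q$ along the lower central series. We also correct the description of the Frattini subgroup in terms of real roots.

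\medskip\noindent
\textbf{AMS classification:} 17B67, 20E18, 20F14, 20G44.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about generators for a family of pro-$p$ groups coming from Lie theory. A generalized Cartan matrix $A$ and a finite field $\F_q$ of characteristic $p$ give rise to complete Kac-Moody groups, which are locally compact and have open pro-$p$ Sylow subgroups. The model case is $\mathrm{SL}_m\bigl(\F_q(\!(t)\!)\bigr)$ with the pro-$p$ radical of an Iwahori subgroup. We give a new proof of the following result of I.~Capdeboscq and B.~R\'emy \cite[Theorem 1]{CR}.

\begin{MainThm}
Suppose that $p>|A_{ij}|$ for all $i\neq j$. Then the standard pro-$p$ Sylow subgroup of a complete Kac-Moody group of type $A$ over $\F_q$ is topologically generated by the simple root groups. In particular, it is topologically finitely generated.
\end{MainThm}

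The precise statements, which include the Frattini subgroup and the first homology group, are Theorem \ref{th.main} for the algebraic completion and Corollary \ref{cor.other} for the geometric and representation-theoretic ones. Cases with restrictions on the rank two submatrices of $A$ go back to \cite{AM} and \cite{CER}.

As far as we know, the only earlier proof in full generality is that of \cite{CR}. It rests on G.~Rousseau's proof of a density theorem \cite[Proposition 6.11]{Rou}, which needs three substantial inputs:
\begin{itemize}
\item[(a)] twisted exponentials for imaginary root vectors, and the corresponding integral Poincar\'e-Birkhoff-Witt theorem \cite[\S 2]{Rou};
\item[(b)] the resulting normal form for group elements, which identifies the quotients of the height filtration with the homogeneous parts of a Lie algebra $\mathfrak n^+_{\F_q}$ \cite[3.2--3.4]{Rou};
\item[(c)] the generation of $\mathfrak n^+_{\F_q}$ by the simple root vectors \cite[2.3]{Rou}. This is not formal, since $\mathfrak n^+_{\F_q}$ is the reduction of a lattice defined as an intersection, and not by generators.
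\end{itemize}
Our proof uses none of them. From Kac-Moody theory it takes only the definition of the group and the Serre relations; the rest is textbook material on linear algebraic groups. Over $\overline{\F}_q$, the simple root groups generate every truncation of the group, simply because the divided powers generate the integral enveloping algebra. The Serre relations and the bound on $p$ show that a commutator of two simple root elements depends, modulo triple commutators, only on the product of their parameters. It follows that the lower central quotients are vector spaces spanned by Frobenius-fixed vectors, and so generation descends to $\F_q$.

The ingredients have well-known ancestors. The first step is the principle that a connected group is controlled by its distributions \cite[I.7]{Jan}. The Lie ring of a central series is that of \cite{Laz}, and extending its scalars in order to diagonalize an operator is a device of G.~Higman \cite{Hig}. Successive approximation along a filtration is also the pattern of \cite[6.11]{Rou}, and a reduction to rank two appears in \cite[\S 6]{CER}. The passage to the other completions follows \cite{CR}.

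One assertion of \cite{CR} has to be corrected. Item (ii) of \cite[Theorem 2.2]{CR} says that the Frattini subgroup is topologically generated by the non-simple positive \emph{real} root groups. This is false as printed, already in type $\widetilde A_1$. The equality actually obtained in the proof given there is $\Phi(\Um)=\Um_2$, which is (ii) with the word ``real'' deleted, and it is the one we prove. In Proposition \ref{prop.real} we determine when the real roots suffice as normal generators. The application to abstract simplicity in \cite[\S 3]{CR} does not use (ii) and is unaffected.

\medskip\noindent
\textbf{Structure of the paper.}
Section 1 recalls the definition of the group. Section 2 contains the argument, carried out in finite-dimensional truncations. Section 3 deduces the results on Frattini subgroups and ends with some questions.

\medskip\noindent
\textbf{Conventions.}
We write $[g,h]=ghg^{-1}h^{-1}$. Iterated commutators and Lie brackets are left-normed: $[u_1,\dots,u_m]=[[u_1,\dots,u_{m-1}],u_m]$. The lower central series of an abstract group $G$ is $G=\gamma_1G\supseteq\gamma_2G\supseteq\cdots$. Statement numbers in \cite{CR} refer to the arXiv version.

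\section{The algebraic completion}

This section only fixes notation. References are \cite[3.1]{Rou} and \cite[\S 8.5]{MarBook}.

\subsection{Divided powers}

Let $A=[A_{ij}]_{i,j\in S}$ be a generalized Cartan matrix, with $S$ finite. Let $\mathfrak g$ be the complex Kac-Moody algebra of a root datum with matrix $A$, with simple roots $\alpha_i$ and simple root vectors $e_i$. The Serre relations read
\begin{equation}\label{eq.serre}
(\ad e_i)^{1+|A_{ij}|}\,e_j=0\qquad(i\neq j).
\end{equation}
The positive part $\cU$ of Tits' integral form \cite{Tits} is the subring of the enveloping algebra of $\mathfrak g$ generated by the divided powers $e_i^{(n)}=e_i^n/n!$. It is graded by $\bigoplus_i\mathbf N\alpha_i$, hence by height: $\cU=\bigoplus_{d\geqslant0}\cU_d$. Each $\cU_d$ is a free $\Z$-module of finite rank, $\cU_0=\Z$, and the $e_i$ form a basis of $\cU_1$. The coproduct $e_i^{(n)}\mapsto\sum_{a+b=n}e_i^{(a)}\otimes e_i^{(b)}$ makes $\cU$ a Hopf algebra, so its graded dual $\cO=\bigoplus_d\cU_d^*$ is a commutative Hopf algebra.

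\subsection{The pro-unipotent group}

By definition, $\fU$ is the affine group scheme $\operatorname{Spec}\cO$. Concretely, for a field $E$, the algebra $\widehat\cU_E=\prod_d\cU_d\otimes E$ is the dual of $\cO_E=\cO\otimes E$. The group $\fU(E)$ consists of those $g\in\widehat\cU_E$ for which $f\mapsto\langle f,g\rangle$ is an algebra homomorphism $\cO_E\to E$, and its group law is the product of $\widehat\cU_E$. Its elements have constant term $1$. The simple root groups are the images of the homomorphisms
\[
x_i:(E,+)\to\fU(E),\qquad x_i(t)=\sum_{n\geqslant0}t^ne_i^{(n)}.
\]

The standard pro-$p$ Sylow subgroup of the algebraic completion over $\F_q$ is $\Um=\fU(\F_q)$. It is a closed subgroup of the pro-$p$ group of all series with constant term $1$. A basis of neighborhoods of $1$ is given by the normal subgroups
\[
\Um_n=\{g\in\Um : g-1\text{ has no component of height }<n\}.
\]
In the language of roots, $\Um_n$ is the closed subgroup generated by the root groups, real or imaginary, of height $\geqslant n$ (see \cite[3.2--3.4]{Rou} and \cite{BM}). This translation plays no role in our proofs.

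\medskip\noindent
\textbf{Notation.}
\emph{From now on $k=\F_q$ has characteristic $p$, and $K$ is an algebraic closure of $k$. We set $M=\max_{i\neq j}|A_{ij}|$, with $M=0$ if $|S|=1$, and we assume that $p>M$.}

\section{Descent in finite-dimensional truncations}\label{s.descent}

Fix $n\geqslant3$. Let $R$ be the quotient of $\widehat\cU_K$ by the terms of height $\geqslant n$, and let $\pi:\widehat\cU_K\to R$ be the projection. Thus $R=R_0\oplus\dots\oplus R_{n-1}$ is a finite-dimensional graded $K$-algebra, and $1+R_{>0}$ is a nilpotent linear algebraic group, closed in the affine space $R$.

\medskip\noindent
\textbf{Notation.}
\emph{In this section we write $x_i(t)$ for $\pi(x_i(t))$, and we consider the abstract groups}
\[
\Gamma=\langle x_i(t): i\in S,\ t\in K\rangle\quad\supseteq\quad H=\langle x_i(t): i\in S,\ t\in k\rangle .
\]

\subsection{Some facts from algebraic groups}

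We use two standard facts about linear algebraic groups over $K$.
\begin{itemize}
\item[(A1)] A subgroup generated by closed connected subgroups is closed and connected, and so is the commutator subgroup of two closed connected subgroups \cite[2.2, 2.3]{Bor}.
\item[(A2)] The quotient by a closed normal subgroup is a linear algebraic group \cite[6.8]{Bor}. A connected commutative linear algebraic group killed by $p$ is isomorphic to some $\mathbb G_a^d$ \cite[3.4.7]{Spr}.
\end{itemize}
By (A1), the group $\Gamma$ and all the $\gamma_m\Gamma$ are closed and connected.

\subsection{Generation over the algebraic closure}

\begin{Lemma}\label{lem.dense}
We have $\pi\bigl(\fU(K)\bigr)=\Gamma$.
\end{Lemma}

\begin{proof}
Since $\Gamma$ is closed in $R$, it suffices to show that a polynomial function $P$ on $R$ which vanishes on $\Gamma$ vanishes on $\pi(\fU(K))$. The linear coordinates on $R$ are elements of $\cO_K$. Substituting them into $P$ gives an element $f\in\cO_K$ such that $P(\pi(g))=\langle f,g\rangle$ for all $g\in\fU(K)$. For any $i_1,\dots,i_m\in S$ and $t_1,\dots,t_m\in K$, we then have
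\[
0=P\bigl(x_{i_1}(t_1)\cdots x_{i_m}(t_m)\bigr)
=\sum_{n_1,\dots,n_m}\bigl\langle f,\,e_{i_1}^{(n_1)}\cdots e_{i_m}^{(n_m)}\bigr\rangle\,t_1^{n_1}\cdots t_m^{n_m},
\]
where the sum is finite. As $K$ is infinite, all the coefficients vanish. The products of divided powers span $\cU$, so $f=0$.
\end{proof}

\subsection{The lower central quotients}

Put $L_m=\gamma_m\Gamma/\gamma_{m+1}\Gamma$, written additively. Group commutators make $L=\bigoplus_mL_m$ a Lie ring, in which $L_m$ is additively generated by the brackets $[u_1,\dots,u_m]$ with $u_l\in L_1$.

Sending $(t_i)$ to the class of $\prod_ix_i(t_i)$ defines a surjective homomorphism $K^S\to L_1$. It is bijective, because taking the component of height $1$ gives a left inverse. So $L_1$ is a $K$-vector space with a basis $(\xi_i)_{i\in S}$ such that $t\xi_i$ is the class of $x_i(t)$. In particular, $L$ is killed by $p$.

A priori the bracket is only biadditive. The next lemma is the one place where the assumption $p>M$ is used.

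\begin{Lemma}\label{lem.two}
We have $[\lambda u,v]=[u,\lambda v]$ for all $u,v\in L_1$ and $\lambda\in K$.
\end{Lemma}

\begin{proof}
It is enough to show that $[s\xi_i,t\xi_j]$ depends only on $st$. For $i=j$ it is zero, so let $i\neq j$. Expand the commutator as a formal series with coefficients in $\cU$:
\[
c(s,t)=x_i(s)\,x_j(t)\,x_i(-s)\,x_j(-t)=\sum_{a,b\geqslant0}c_{ab}\,s^at^b .
\]
Over $\mathbf C$, the product of the first three factors is $\exp\bigl(t\,y(s)\bigr)$, where $y(s)=\exp(s\ad e_i)\,e_j$. By \eqref{eq.serre}, $y(s)$ is a polynomial of degree at most $M$. Hence $c_{ab}=0$ unless $a\leqslant Mb$. Grouping the last three factors instead, we get $c_{ab}=0$ unless $b\leqslant Ma$. Call a monomial $s^at^b$ \emph{admissible} if it satisfies both inequalities. Products of admissible monomials are admissible, so any polynomial in the coordinates of $c(s,t)\in R$ is a linear combination of admissible monomials.

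By (A2) we have $L_2\simeq\mathbb G_a^d$. Let $\varphi$ be one of the $d$ coordinates. Its pull-back to the closed subset $\gamma_2\Gamma$ of $R$ is the restriction of a polynomial function. Therefore $\varphi([s\xi_i,t\xi_j])$ is a linear combination of admissible monomials. It is also additive in $s$ and in $t$, so it involves only monomials $s^at^b$ in which $a$ and $b$ are powers of $p$. Since $M<p$, such a monomial is admissible only if $a=b$.
\end{proof}

For $m\geqslant1$, define an additive map
\[
\theta_m:K^{S^m}\to L_m,\qquad (t_w)\mapsto\sum_{w=(i_1,\dots,i_m)}[t_w\xi_{i_1},\xi_{i_2},\dots,\xi_{i_m}].
\]

\begin{Lemma}\label{lem.linear}
The map $\theta_m$ is surjective, and its kernel is a $K$-vector subspace.
\end{Lemma}

\begin{proof}
Let $\lambda\in K$, and let $\Lambda$ be multiplication by $\lambda$ on $L_1$, seen as an $\F_p$-linear operator. We claim that, for $u_1,\dots,u_m\in L_1$, the bracket $[u_1,\dots,\Lambda u_l,\dots,u_m]$ does not depend on $l$.

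We may check this in the Lie algebra $L\otimes_{\F_p}K$. There $\Lambda$ is diagonalizable, being annihilated by $X^{p^r}-X$ for some $r\geqslant1$. By multilinearity we may assume that $\Lambda u_l=\mu_lu_l$ for each $l$, and we must see that $\mu_l[u_1,\dots,u_m]$ does not depend on $l$. This is clear if the $\mu_l$ are all equal. Otherwise, let $h$ be the first index with $\mu_h\neq\mu_1$. For $l<h$, Lemma \ref{lem.two} gives $(\mu_l-\mu_h)[u_l,u_h]=0$. So $u_h$ commutes with $u_1,\dots,u_{h-1}$, hence with their bracket, and $[u_1,\dots,u_m]=0$. This proves the claim.

The claim gives
\begin{equation}\label{eq.prod}
[t_1\xi_{i_1},\dots,t_m\xi_{i_m}]=[(t_1\cdots t_m)\xi_{i_1},\xi_{i_2},\dots,\xi_{i_m}],
\end{equation}
so $\theta_m$ is surjective. For $\mu\in K^\times$, multiplying each $R_d$ by $\mu^d$ is an automorphism of $R$ which sends $x_i(t)$ to $x_i(\mu t)$. It induces an automorphism of $L_m$, which sends $\theta_m(\mathbf t)$ to $\theta_m(\mu^m\mathbf t)$ by \eqref{eq.prod}. Thus $\ker\theta_m$ is stable under multiplication by $m$-th powers, that is, by all of $K$.
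\end{proof}

\subsection{Descent}

The $q$-th power map of $K$ acts on the coefficients of $R=\bigoplus_{d<n}\cU_d\otimes K$ as a ring automorphism $F$. Since $F(x_i(t))=x_i(t^q)$, it induces automorphisms of $\Gamma$ and of $L$, and it fixes $H$ pointwise. We denote fixed points by a superscript $F$.

\begin{Prop}\label{prop.descent}
We have $(\gamma_m\Gamma)^F=\gamma_mH$ for all $m\geqslant1$. Moreover $\pi(\Um)=H$.
\end{Prop}

\begin{proof}
Clearly $\gamma_mH\subseteq(\gamma_m\Gamma)^F$. We prove the converse by descending induction on $m$, starting from $\gamma_n\Gamma=\{1\}$. By Lemma \ref{lem.linear}, there is a subset $B\subseteq S^m$ such that $\theta_m$ restricts to a bijection $K^B\to L_m$. Let $g\in(\gamma_m\Gamma)^F$, and write its class in $L_m$ as $\theta_m\bigl((t_w)_{w\in B}\bigr)$. Applying $F$ replaces each $t_w$ by $t_w^q$, so $t_w\in k$ by uniqueness. The element
\[
h=\prod_{w=(i_1,\dots,i_m)\in B}\bigl[x_{i_1}(t_w),x_{i_2}(1),\dots,x_{i_m}(1)\bigr]
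\]
therefore lies in $\gamma_mH$, and it has the same class as $g$. Hence $h^{-1}g\in(\gamma_{m+1}\Gamma)^F=\gamma_{m+1}H$, and $g\in\gamma_mH$.

Finally, $\pi(\Um)$ contains $H$, is fixed by $F$, and lies in $\Gamma$ by Lemma \ref{lem.dense}. So it is equal to $\Gamma^F=H$.
\end{proof}

\section{Frattini subgroups}

\subsection{Some facts from pro-$p$ groups}

For a pro-$p$ group $V$, the Frattini subgroup is $\Phi(V)=\overline{V^p[V,V]}$ \cite[Proposition 1.13]{DDMS}, and $\mathrm H_1(V,\Z/p\Z)\simeq V/\Phi(V)$ \cite[Lemma 6.8.6]{RZ}. If $V$ is topologically finitely generated, then the abstract derived group $[V,V]$ is closed \cite[Proposition 1.19]{DDMS}.

\subsection{Finite generation}

\begin{Thm}\label{th.main}
Assume that $p>|A_{ij}|$ for all $i\neq j$. Then $\Um$ is topologically generated by the simple root groups $x_i(\F_q)$, $i\in S$. Moreover:
\begin{itemize}
\item[(i)] $\Phi(\Um)=[\Um,\Um]$;
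\item[(ii)] $\Phi(\Um)=\Um_2$;
\item[(iii)] $\mathrm H_1(\Um,\Z/p\Z)\simeq(\Z/p\Z)^{|S|\cdot[\F_q:\F_p]}$.
\end{itemize}
\end{Thm}

\begin{Rk}
It follows that the elements $x_i(v)$, with $i\in S$ and $v$ in a basis of $\F_q$ over $\F_p$, form a topological generating set of least cardinality.
\end{Rk}

\begin{proof}[Proof of Theorem \ref{th.main}]
By Proposition \ref{prop.descent}, the groups $x_i(k)$ generate $\Um/\Um_n$ for every $n\geqslant3$. This is the first assertion. As $k$ and $S$ are finite, $D=[\Um,\Um]$ is closed.

The abelian group $\Um/D$ is topologically generated by finitely many finite subgroups, so the homomorphism $k^S\to\Um/D$ given by $(t_i)\mapsto\prod_ix_i(t_i)$ is surjective. Taking the component of height $1$ is a homomorphism $\Um\to k^S$ with kernel $\Um_2$, and it induces a left inverse of the previous map. Hence $D=\Um_2$ and $\Um/D\simeq k^S$. This quotient is killed by $p$, so $D=\Phi(\Um)$, and (i)--(iii) follow.
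\end{proof}

Let $U^+$ be the subgroup of the minimal Kac-Moody group generated by the positive real root groups. Let $\overline U^{\mathrm{rr}}$ be the closure of its image in the geometric completion, which acts on the positive building. Let $\overline U^{\mathrm{cg}\lambda}$ be the closure of its image in the representation-theoretic completion attached to a regular dominant weight $\lambda$. For every $p$ there are continuous homomorphisms
\[
\overline{U^+}\longrightarrow\overline U^{\mathrm{cg}\lambda}\longrightarrow\overline U^{\mathrm{rr}}
\]
compatible with the maps from $U^+$, where $\overline{U^+}$ is the closure of $U^+$ in $\Um$ \cite[6.3]{Rou}.

\begin{Cor}\label{cor.other}
Under the same assumption, Theorem \ref{th.main} holds for $\overline U=\overline U^{\mathrm{rr}}$ and for $\overline U=\overline U^{\mathrm{cg}\lambda}$, with $\Um_2$ replaced by its image in $\overline U$.
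\end{Cor}

\begin{proof}
By the theorem, $\overline{U^+}=\Um$, and by compactness $\Um\to\overline U$ is surjective. All the assertions pass to this quotient, provided that the kernel lies in $\Um_2$. It is enough to check this for $\overline U^{\mathrm{rr}}$, which we do as in \cite[Corollary 2.4]{CR}.

Let $c$ be the standard chamber of the building, and let $\mathcal P_i$ be the set of the $q+1$ chambers sharing its panel of type $i$. The group $x_i(k)$ acts simply transitively on $\mathcal P_i\setminus\{c\}$. For $j\neq i$, the group $x_j(k)$ fixes $c$ and commutes with the root group $U_{-\alpha_i}$. It therefore fixes the $q$ chambers of $U_{-\alpha_i}c$, and so all of $\mathcal P_i$. Thus the permutation group induced by $\Um$ on $\bigcup_i\mathcal P_i$ is isomorphic to $k^S$. The kernel of this action contains $[\Um,\Um]=\Um_2$ and has the same index, so it is $\Um_2$.
\end{proof}

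\subsection{Real roots}

This subsection explains the correction announced in the introduction. For a positive real root $\beta$, the root group $U_\beta$ consists of the series $\exp(te_\beta)$ with $t\in k$, where $e_\beta$ generates the $\Z$-module $\mathfrak g_\beta\cap\cU$. Let $N$ be the smallest closed \emph{normal} subgroup of $\Um$ containing $U_\beta$ for all non-simple positive real roots $\beta$. Clearly $N\subseteq\Um_2$.

\begin{Prop}\label{prop.real}
We have $N=\Phi(\Um)$ if and only if there is no pair $i\neq j$ with $A_{ij}\leqslant-2$ and $A_{ji}\leqslant-2$.
\end{Prop}

\begin{Rk}
In particular, \cite[Theorem 2.2(ii)]{CR} fails for $A=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$ and any odd $p$. Here the non-simple positive real root groups lie in $\Um_3$, while $[x_1(1),x_2(1)]$ does not. The imaginary root responsible for this is visible in the matrix computation of \cite[Remark 2.8]{CR}.

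Nor can the normal closure be omitted from the proposition. In type $\widetilde A_2$, the commutator $[x_1(1),x_2(1),x_3(1)]$ has a non-zero component of degree $\alpha_1+\alpha_2+\alpha_3$, and this degree is not a sum of non-simple positive real roots.
\end{Rk}

\begin{proof}[Proof of Proposition \ref{prop.real}]
Order $S$, and call a pair $i<j$ an \emph{edge} if $A_{ij}\neq0$. The roots of height $2$ are the $\alpha_i+\alpha_j$ for the edges, and such a root is real exactly when $A_{ij}=-1$ or $A_{ji}=-1$. For an edge, $e_ie_j$ and $e_je_i$ form a basis of the part of $\cU$ of degree $\alpha_i+\alpha_j$. So $[e_i,e_j]$ generates $\mathfrak g_{\alpha_i+\alpha_j}\cap\cU$ and is non-zero modulo $p$. The commutator $[x_i(t),x_j(1)]$ has height $2$ component $t[e_i,e_j]$.

Suppose that some root $\alpha_i+\alpha_j$ is imaginary. The elements of $\Um_2$ without a component of this degree form a closed normal subgroup of $\Um$. It contains $N$ but not $[x_i(1),x_j(1)]$, so $N\neq\Phi(\Um)$.

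Suppose now that all roots of height $2$ are real, and return to the notation of Section \ref{s.descent}. By \eqref{eq.prod}, each element of $L_2$ is a sum $\sum[t_{ij}\xi_i,\xi_j]$ over the edges, since $x_i$ and $x_j$ commute for the other pairs. Its height $2$ component is $\sum t_{ij}[e_i,e_j]$, and this component determines it. By Proposition \ref{prop.descent}, $\gamma_2H/\gamma_3H$ embeds in $L_2$. The height $2$ components of its elements have all $t_{ij}\in k$, and the groups $U_{\alpha_i+\alpha_j}$ realize every such component. Hence $\gamma_2H=\pi(N)\,\gamma_3H$, so the nilpotent group $H/\pi(N)$ is abelian. As this holds for all $n$ and $N$ is closed, we get $N\supseteq[\Um,\Um]=\Phi(\Um)$.
\end{proof}

\subsection{Related questions}

Some restriction on the field is necessary in Theorem \ref{th.main}: if $|A_{ij}|\geqslant q+1$ and $|A_{ji}|\geqslant2$ for some $i\neq j$, then the minimal group is not dense in its algebraic completion \cite{MarLie}. In our argument, the obstruction for $p\leqslant M$ is the possible appearance of monomials such as $s^pt$ in Lemma \ref{lem.two}. Lemma \ref{lem.dense} holds for every $p$. It would be interesting to know whether keeping track of these monomials sheds light on finite generation in small characteristic, a question raised in \cite[2.3]{CR}.

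We never compare the lower central series with the height filtration beyond height $2$, and this is what allows us to avoid the Lie algebra $\mathfrak n^+_k$. Accordingly, we do not reprove Rousseau's density theorem over arbitrary fields, nor the identification in \cite{MarLie} of $\mathfrak n^+_k$ with the graded Lie algebra of $\Um$. Can these also be reached without twisted exponentials?

\end{document}
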